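\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\KMW}{\mathbf K_2^{\mathrm{MW}}}
\newcommand{\piA}{\pi_1^{\mathbb A^1}}
\newcommand{\Gbar}{\overline G}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title[Crossing changes and the motivic fundamental sheaf]{On crossing changes and the motivic fundamental sheaf of an embedded line}
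\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of a theorem of Frolov and Dorofeev: for every
closed embedding of the complex affine line in affine three-space,
two equations of the line identify the $\mathbb A^1$-fundamental
sheaf of its complement with $\mathbf K_2^{\mathrm{MW}}$. Over a fixed
nodal projection, finitely many crossing changes make the line
rectifiable. A crossing change reglues two open subsets of the
complement by one element $\lambda$ of a $\mathbb G_m$-action. Torsors
do not detect the regluing if their structure group does not
distinguish $\lambda$ from $1$. A Nakayama lemma for strongly
$\mathbb A^1$-invariant sheaves of groups shows that it is enough to
consider such structure groups.
\end{abstract}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}\label{sec:introduction}

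Abhyankar's rectifiability problem asks whether every closed embedding
$i:\A^1_\C\hookrightarrow\A^3_\C$ becomes a coordinate line after a
polynomial automorphism. Knot theory suggests looking for an
obstruction in the fundamental group of the complement. Wendt and
Wittich \cite{WW26} developed this idea in motivic homotopy theory,
where the complement of a coordinate line has fundamental sheaf
$\KMW$. Frolov and Dorofeev then showed that all embedded lines give
the same answer \cite[Theorem~0.1]{FD26}. The purpose of this paper is
to give a simpler proof of their theorem.

\begin{theorem}[Frolov--Dorofeev]\label{thm:intro}
Let $C\subset\A^3_\C$ be the image of a closed embedding of $\A^1_\C$,
and let $f,g$ generate its ideal. For every choice of compatible
rational basepoints, the homomorphism
\[
 (f,g)_*:\piA(\A^3_\C\setminus C)\longrightarrow
 \piA(\A^2_\C\setminus\{0\})\cong\KMW
\]
is an isomorphism of Nisnevich sheaves on $\Sm_\C$.
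\end{theorem}

The proof is an induction on crossing changes. Project $C$ to a nodal
plane curve. Over each node the two branches have a nonzero
difference of heights. Multiplying these differences by suitable
constants, one node at a time, we reach a rectifiable line. It
therefore suffices to show that the theorem survives the
multiplication of one difference by a constant $\lambda$.

The two complements in question are glued from the same two open
sets. The overlap carries a $\Gm$-action, and the two gluings differ
by the action of $\lambda$. Call a sheaf of groups $Q$
\emph{$\lambda$-rigid} if every $\Gm$-family of sections of $Q$ takes
the same value at $\lambda$ and at $1$. For strongly $\A^1$-invariant
groups with this property, the two complements have the same torsors.

It remains to pass from rigid groups to the fundamental sheaf $G$
itself. Write $\lambda=\mu^2$. We obtain a $\lambda$-rigid quotient of
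$G$ by dividing out a subsheaf of values at $\mu$ of pointed
$\Gm$-families. Evaluation at $\mu$ behaves like multiplication by the
Milnor--Witt symbol $[\mu]$, whose square is zero. As in Nakayama's
lemma for a square-zero ideal, an endomorphism of $G$ that induces the
identity on the quotient is injective. Applied to the retraction of
$G$ onto a meridian, this completes the induction.

\subsection{Comparison with earlier work}

The proof in \cite{FD26} computes torsors on the complement. It passes
to a height model, constructs nonabelian specialization maps, puts
finite coordinates on clutching functions, derives a commutator
equation at each node, and solves the resulting system by a
filtration. None of these steps occurs here, and we quote no result of
\cite{FD26}. We do keep several of its ideas: the use of a nodal
projection and of torsors under arbitrary strongly invariant groups,
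the construction of a meridian in Lemma~\ref{lem:meridian}, the
treatment of commutators as families in two independent torus
coordinates, and the observation that constant symbols of square zero
are what makes the theorem true.

The idea of modifying the height over a fixed nodal projection goes
back to Kaliman's holomorphic rectification of embedded lines
\cite{Kaliman}. The case of one node, in which the modification is
polynomial, appears in the second part of \cite{FD26}.

We need one general fact about quotients of strongly invariant
sheaves, Proposition~\ref{prop:quotient}, and we do not claim its
statement as new. For a central kernel it is in \cite{AFH22}. For an
arbitrary strongly invariant kernel it was asserted by Choudhury and
Hogadi \cite{CH22}, with a gap noted in the introduction of
\cite{ABH}. The recent preprint \cite[Section~4]{Hur26} treats the
general case by a criterion of the same kind as the one below. We need
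only abelian kernels and include a direct proof. Our motivic input is
thus limited to the foundations in \cite{MV99,Morel12} and a standard
connectedness criterion.

\subsection{Comparison with knot theory}

For a real knot diagram, the sign of a height difference records which
branch passes over the other. A negative $\lambda$ is then an ordinary
crossing change, and it can alter the knot group. Our Nakayama lemma
uses a fourth root of $\lambda$, which over $\mathbb R$ exists exactly
when the crossing is preserved. Over $\C$ the root always exists, so
every crossing may be changed freely.

\subsection{Organization of the paper}

Section~\ref{sec:reminders} states the results that we quote and
introduces meridians. Section~\ref{sec:geometry} contains the geometry
of crossing changes. Sections~\ref{sec:quotients}
and~\ref{sec:nakayama} concern only sheaves of groups and prove the
Nakayama lemma. Section~\ref{sec:proof} compares torsors across a
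crossing change and proves Theorem~\ref{thm:intro}.

\section*{Disclosure of AI assistance}

This text, including its proofs, was produced by an AI system.

\section{Reminders on motivic invariants}\label{sec:reminders}

The ground field is $\C$. Sheaves, torsors and cohomology refer to the
Nisnevich topology on $\Sm_\C$. As in \cite{Morel12}, sheaves are also
evaluated on essentially smooth schemes, such as function fields and
henselizations. Sections, torsors and cohomology classes on such a
scheme come from a smooth finite stage.

\subsection{Strong invariance and contractions}

\begin{definition}
A sheaf of groups $Q$ is \emph{strongly invariant} if
$H^j(Y,Q)\to H^j(Y\times\A^1,Q)$ is bijective for $j=0,1$ and all
smooth $Y$, or equivalently if $BQ$ is $\A^1$-local. An abelian sheaf
is \emph{strictly invariant} if this holds for all $j$. For
$c\in Q(Y\times\Gm)$ and $a\in\C^\times$, write $c(a)\in Q(Y)$ for the
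restriction to $Y\times\{a\}$. The \emph{contraction} of $Q$ is the
sheaf of groups
\[
 Q_{-1}(Y)=\{c\in Q(Y\times\Gm):c(1)=1\}.
\]
We denote the homomorphism $c\mapsto c(a)$ by $\ev_a:Q_{-1}\to Q$.
\end{definition}

A \emph{pointed torsor} is a torsor trivialized at the basepoint.

\begin{theorem}[Morel \cite{Morel12}]\label{thm:morel}
Let $Q$ be a strongly invariant sheaf of groups.
\begin{enumerate}
\item The sheaf $\piA$ of any pointed space is strongly invariant.
If $X$ is pointed and $\A^1$-connected, isomorphism classes of pointed
$Q$-torsors on $X$ correspond naturally to $\Hom(\piA(X),Q)$.
\item If $Q$ is abelian, it is strictly invariant.
\item The sheaf $Q_{-1}$ is strongly invariant, and
$H^1(Y\times\Gm,Q)=*$ for henselian local $Y$.
\item One has $\piA(\A^2\setminus\{0\})\cong\KMW$. Every pointed map
$\Gm\wedge\Gm\to Q$ is the composite of the symbol map
$(a,b)\mapsto[a][b]$ with a homomorphism $\KMW\to Q$.
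\end{enumerate}
\end{theorem}

In \cite{Morel12}, part (i) is Theorem~6.1 with Appendix~B, and part
(ii) is Theorem~5.46. Part (iii) is Theorem~6.13 applied to $BQ$: the
$\Gm$-loop space of $BQ$ is connected, with fundamental sheaf
$Q_{-1}$. For (iv), part (i) shows that $\piA(\Sigma\Gm^{\wedge2})$ is
the free strongly invariant group on $\Gm^{\wedge2}$. It is abelian
because
$\Sigma\Gm^{\wedge2}\simeq\A^2\setminus\{0\}\simeq\mathrm{SL}_2$, so
it is $\KMW$ by (ii) and Theorem~3.37.

We record two standard consequences.

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item If $Q\to Q'$ is a homomorphism of strongly invariant groups and
$Y$ is smooth, then its kernel, the center of $Q$, and the sheaf
$Q^Y=Q(Y\times-)$ are strongly invariant.
\item If an epimorphism $Q\to Q'$ of sheaves of groups has strongly
invariant kernel, then $Q_{-1}\to Q'_{-1}$ is an epimorphism.
\end{enumerate}
\end{lemma}

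\begin{proof}
The three sheaves in (i) are the fundamental sheaves of $\A^1$-local
spaces: the fiber of $BQ\to BQ'$, the internal mapping space
$\Map(BQ,BQ)$ based at the identity, and $\Map(Y,BQ)$ based at the
trivial torsor. Apply Theorem~\ref{thm:morel}(i).

For (ii), let $Y$ be henselian local. By Theorem~\ref{thm:morel}(iii)
for the kernel, a section of $Q'_{-1}(Y)$ lifts to some
$c\in Q(Y\times\Gm)$. Then $c\,c(1)^{-1}$ is a lift in $Q_{-1}(Y)$.
\end{proof}

\subsection{Two vanishing symbols}

The next lemma is the only calculation in Milnor--Witt $K$-theory that
we need. The letter $w$ denotes the coordinate on $\Gm$.

\begin{lemma}\label{lem:symbols}
Let $Q$ be strongly invariant, and let
$\theta\in Q(Y\times\Gm\times\Gm)$ satisfy
$\theta(1,w)=\theta(w,1)=1$. Then $\theta(w^2,w)=1$ in
$Q(Y\times\Gm)$, and $\theta(\mu,\mu)=1$ in $Q(Y)$ for every
$\mu\in\C^\times$.
\end{lemma}

\begin{proof}
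Over any field one has $[1]=0$, $[ab]=[a]+[b]+\eta[a][b]$, and
$[a][a]=[a][-1]=[-1][a]$ \cite[Section~3.1]{Morel12}. Put
$\mathbf h=2+\eta[-1]$. Then $[a^2]=\mathbf h[a]$, and the case $a=-1$
gives $\mathbf h[-1]=0$. Hence
\[
 [a^2][a]=\mathbf h[-1][a]=0,\qquad
 [a^2][a^2]=[a^2][-1]=\mathbf h[-1][a]=0.
\]
Thus $[w^2][w]=0$ in $\KMW(\Gm)\subset K_2^{\mathrm{MW}}(\C(w))$, and
$[\mu][\mu]=0$ because $\mu$ is a square. Now regard $\theta$ as a
pointed map $\Gm\wedge\Gm\to Q^Y$ and apply
Theorem~\ref{thm:morel}(iv).
\end{proof}

\subsection{Normal maps and meridians}

An \emph{embedded line} is the image $C$ of a closed embedding
$\A^1\hookrightarrow\A^3$. We write
\[
 X=\A^3\setminus C,\qquad S=\A^2\setminus\{0\}.
\]
The ideal of $C$ can be generated by two polynomials. This is a
classical consequence of the Serre construction and the
Quillen--Suslin theorem; see \cite[Theorem~2.6]{WW26} for references.
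A pair of generators defines a \emph{normal map} $\phi:X\to S$.

The scheme $X$ is $\A^1$-connected. Indeed, let $F/\C$ be a field
extension. The lines that pass through a given $F$-point of $X$ and
meet $C$ sweep out a set of dimension at most two. So any two
$F$-points are joined to a general third one by lines in $X_F$, which
suffices by \cite[Proposition~2.2.7]{AM11}. The same chains of lines
show that whether $\phi_*$ is an isomorphism on $\piA$ does not depend
on the rational basepoint.

\begin{definition}
A \emph{meridian} of $C$ is a morphism $\sigma:\A^2\to\A^3$ for which
the scheme $\sigma^{-1}(C)$ is the reduced origin. We also write
$\sigma$ for its restriction $S\to X$.
\end{definition}

\begin{lemma}\label{lem:meridian}
\begin{enumerate}
\item If the coordinate $x$ is nonconstant on $C$, then all but
finitely many planes $x=c$ contain the image of a meridian.
\item For every meridian $\sigma$ and every normal map $\phi$, the
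composite $\phi\sigma:S\to S$ is an $\A^1$-weak equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For all but finitely many $c$, the plane $x=c$ meets $C$ in a nonempty
finite reduced scheme. Choose affine coordinates on this plane in
which the intersection consists of the origin and points $(u_k,v_k)$
with $u_kv_k\ne0$. The map
$(u,v)\mapsto\bigl(u,\,v\prod_k(u-u_k)\bigr)$ misses every
$(u_k,v_k)$, and the preimage of the origin is the reduced origin.
This proves (i).

For (ii), the polynomial map $\phi\sigma:\A^2\to\A^2$ vanishes only at
the origin, where its differential is invertible. Therefore
$s^{-1}\phi\sigma(su,sv)$ is polynomial in $(s,u,v)$ and defines a
homotopy $\A^1\times S\to S$ from a linear automorphism to
$\phi\sigma$.
\end{proof}

Every embedded line has both a meridian and a normal map, and
$\phi_*\sigma_*$ is always an isomorphism on $\piA$. Hence if one of
the homomorphisms $\phi_*$ or $\sigma_*$ is an isomorphism, then all
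of them are. In this case we say that $C$ is
\emph{$\pi_1$-standard}. The property is invariant under
automorphisms of $\A^3$. It holds for a coordinate line, whose
complement is $\A^1\times S$. Theorem~\ref{thm:intro} asserts that it
always holds.

\section{Nodal projections and crossing changes}\label{sec:geometry}

We first put the projection in general position. Quadratic shears
reduce this to a count of linear conditions.

\begin{lemma}\label{lem:projection}
After an automorphism of $\A^3$, a given embedding has the form
$t\mapsto(p(t),q(t),h(t))$, where $\nu=(p,q):\A^1\to\A^2$ has the
following properties.
\begin{enumerate}
\item It is finite, and its derivative vanishes nowhere.
\item Its only fibers with more than one point are finitely many pairs
$\{t_j^+,t_j^-\}$, $1\le j\le r$, and the vectors $\nu'(t_j^+)$,
$\nu'(t_j^-)$ are linearly independent.
\item The numbers $a_j=p(t_j^\pm)$ are pairwise distinct.
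\end{enumerate}
\end{lemma}

\begin{proof}
Write the embedding as $(\gamma,h)$ with $\gamma:\A^1\to\A^2$. For
$\xi,\zeta\in\C^2$, a shear of $\A^3$ replaces $\gamma$ by
\[
 \nu=\gamma+h\,\xi+h^2\zeta .
\]
Since $(\nu,h)$ is an embedding, $h'\ne0$ wherever $\nu'=0$, and $h$
is injective on each fiber of $\nu$. For fixed $t$ with $h'(t)\ne0$,
the equation $\nu'(t)=0$ determines $\xi$ from $\zeta$. For fixed
$t_1,t_2,t_3$ with distinct values of $h$, the equations
$\nu(t_1)=\nu(t_2)=\nu(t_3)$ determine $(\xi,\zeta)$, by the
Vandermonde determinant. So the pairs $(\xi,\zeta)$ for which $\nu$
has a critical point or a fiber with at least three points lie in a
closed set $B\subset\C^4$ of dimension at most three.

Fix $\zeta$ with $\C^2\times\{\zeta\}\not\subset B$. The open set
$h(s)\ne h(t)$ contains all solutions of $\nu(s)=\nu(t)$ with
$s\ne t$. On this set,
\[
 \nu(s)-\nu(t)=\bigl(h(s)-h(t)\bigr)\bigl(\xi-\psi(s,t)\bigr)
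\]
for a morphism $\psi$ to $\A^2$ that does not depend on $\xi$. By
generic smoothness we can choose $\xi$ which is not a critical value
of $\psi$ and satisfies $(\xi,\zeta)\notin B$. The zeros of
$\nu(s)-\nu(t)$ off the diagonal are then nondegenerate, which gives
(ii). The map $\nu$ is nonconstant and hence finite, so (i) holds. A
general linear change of the first two coordinates gives (iii).
\end{proof}

Fix $p,q$ as in the lemma. For $b\in\C[t]$ put
$\delta_j(b)=b(t_j^+)-b(t_j^-)$. The image of $\nu$ is a curve with
normalization $\nu$ whose only singularities are $r$ ordinary nodes.
Its coordinate ring is therefore
\begin{equation}\label{eq:nodal-ring}
 \C[p,q]=\{b\in\C[t]:\delta_1(b)=\dots=\delta_r(b)=0\}.
\end{equation}
Indeed, this can be checked after completion at each point of the
curve, and at a node the subring
$\C[[u,v]]/(uv)\subset\C[[u]]\times\C[[v]]$ consists of the pairs with
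equal constant terms.

\begin{definition}
A \emph{height} is a polynomial $h\in\C[t]$ with $\delta_j(h)\ne0$ for
all $j$. Equivalently, the finite unramified map $(p,q,h)$ is
injective, and hence is a closed embedding. Its image is denoted by
$C_h$. A height $\tilde h$ is obtained from $h$ by a \emph{crossing
change with ratio $\lambda\in\C\setminus\{0,1\}$} if, after
renumbering the nodes,
\[
 \delta_1(\tilde h)=\lambda\,\delta_1(h),\qquad
 \delta_j(\tilde h)=\delta_j(h)\quad(j\ge2).
\]
\end{definition}

\begin{lemma}\label{lem:unknotting}
Every height can be changed, by at most $r$ crossing changes, into a
height $h$ for which $C_h$ is rectifiable.
\end{lemma}

\begin{proof}
By interpolation, the numbers $\delta_j(h)$ can be prescribed
arbitrarily. Changing them one at a time, we reach a height with
$\delta_j(h)=t_j^+-t_j^-$ for all $j$. By \eqref{eq:nodal-ring},
$h=t+\alpha(p,q)$ for some $\alpha\in\C[x,y]$. With
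$T=z-\alpha(x,y)$, the automorphism $\bigl(T,\,x-p(T),\,y-q(T)\bigr)$
carries the parametrization to $(t,0,0)$.
\end{proof}

The next proposition describes the effect of a crossing change on the
complement. A subscript $U$ denotes the part lying over an open set
$U\subset\A^2$.

\begin{proposition}\label{prop:regluing}
Let $\tilde h$ be obtained from $h$ by a crossing change with ratio
$\lambda$, and let $X$, $\tilde X$ be the complements of $C_h$,
$C_{\tilde h}$. Cover $\A^2$ by
\[
 U=\{x\ne a_1\},\qquad V=\{x\ne a_2,\dots,a_r\}.
\]
There are automorphisms $\Phi_U$ of $U\times\A^1$ and $\Phi_V$ of
$V\times\A^1$, over $\A^2$ and carrying $C_h$ to $C_{\tilde h}$, and a
$\Gm$-action $(m_w)$ on $X_{U\cap V}$, such that
\[
 \Phi_V=\Phi_U\circ m_\lambda\qquad\text{on }X_{U\cap V}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:nodal-ring}, both $(p-a_1)(\tilde h-h)$ and
$(\tilde h-\lambda h)\prod_{j\ge2}(p-a_j)$ belong to $\C[p,q]$. Hence
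there are $\alpha\in\mathcal O(U)$ and $\beta\in\mathcal O(V)$ with
\[
 \tilde h=h+\alpha(p,q),\qquad \tilde h=\lambda h+\beta(p,q).
\]
Put $\Phi_U(x,y,z)=(x,y,z+\alpha)$ and
$\Phi_V(x,y,z)=(x,y,\lambda z+\beta)$. The function
$e=(\beta-\alpha)/(1-\lambda)$ on $U\cap V$ satisfies $e(p,q)=h$. The
action
\[
 m_w(x,y,z)=\bigl(x,\,y,\,e+w(z-e)\bigr)
\]
therefore fixes $C_h$ pointwise over $U\cap V$ and preserves its
complement. The last coordinate of $\Phi_U\circ m_\lambda$ is
$\lambda z+(1-\lambda)e+\alpha=\lambda z+\beta$.
\end{proof}

\section{Quotients by abelian subsheaves}\label{sec:quotients}

We shall test the fundamental sheaf against one of its own quotients,
so we must know that this quotient is strongly invariant. All schemes
in this section are essentially smooth.

\begin{proposition}\label{prop:quotient}
Let $G$ be strongly invariant, and let $A\subset G$ be a normal
subsheaf which is abelian and strictly invariant. Then $\Gbar=G/A$ is
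strongly invariant.
\end{proposition}

\begin{proof}
Call a $\Gbar$-torsor on $Y\times\A^1$ \emph{extended} if it is
pulled back from $Y$. A torsor that lifts to a $G$-torsor is extended.
An extended torsor is trivial as soon as it is trivial on
$Y\times\{1\}$.

\emph{Step 1: sections.}
If $Y$ is henselian local, then $H^1(Y\times\A^1,A)=H^1(Y,A)=0$, so
\[
 \Gbar(Y\times\A^1)=G(Y\times\A^1)/A(Y\times\A^1)=G(Y)/A(Y)=\Gbar(Y).
\]
Both ends are sheaves in $Y$, so they agree for every $Y$. It follows
that a torsor on $Y\times\A^1$ is extended if it is trivial on
$Y^h_y\times\A^1$ for every henselization $Y_y^h$ of $Y$. Indeed, it
is then trivial on $Y_i\times\A^1$ for a Nisnevich cover $(Y_i)$, and
its transition functions come from $Y_i\times_YY_j$.

\emph{Step 2: a $\Gbar$-torsor on $Y\times\A^1$ that is trivial on
$Y\times\Gm$ is trivial.}
It suffices to show that the torsor is extended, so by Step~1 we may
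replace $Y$ by a henselian local scheme $D$. Let $W$ be the
henselization of $D\times\A^1$ at the closed point of $D\times\{0\}$,
and put $W^*=W\setminus(D\times\{0\})$. The square
\begin{equation}\label{eq:square}
 \begin{array}{ccc}
 W^*&\longrightarrow&W\\
 \big\downarrow&&\big\downarrow\\
 D\times\Gm&\longrightarrow&D\times\A^1
 \end{array}
\end{equation}
is a filtered limit of elementary Nisnevich squares. So torsors can be
glued along it, also after taking a product with $\A^1$, and there is
an exact sequence
\[
 H^1(W,A)\oplus H^1(D\times\Gm,A)\longrightarrow H^1(W^*,A)
 \longrightarrow H^2(D\times\A^1,A).
\]
The outer groups vanish, by Theorem~\ref{thm:morel}(iii), strict
invariance, and the fact that $W$ and $D$ are henselian local. Thus
$G(W^*)\to\Gbar(W^*)$ is surjective. Our torsor is glued from trivial
torsors on $W$ and $D\times\Gm$ by an element of $\Gbar(W^*)$. Lifting
this element lifts the torsor to $G$. Hence it is extended, and so
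trivial.

\emph{Step 3: if $W$ is henselian local, every $\Gbar$-torsor $\cP$ on
$W\times\A^1$ is trivial.}
We use induction on $n=\dim W$. Let $F$ be the residue field of $W$.
If $n=0$, the obstruction to lifting $\cP$ to $G$ lies in $H^2$ of
$\A^1_F$ with coefficients in the twist of $A$ by $\cP$
\cite[Chapter~IV]{Giraud}. This group vanishes, since $\A^1_F$ has
Nisnevich cohomological dimension at most one
\cite[Section~3, Proposition~1.8]{MV99}. So $\cP$ is extended from
$\Spec F$ and is trivial.

Let $n>0$. A coefficient field and regular parameters identify $W$
with the henselization of $\A^n_F$ at the origin. Thus $W$ occurs in a
square \eqref{eq:square}, with $D$ the henselization of $\A^{n-1}_F$.
The local rings of $W^*$ have dimension less than $n$. By induction
and Step~1, $\cP$ is extended on $W^*\times\A^1$. It is trivial on
$W\times\{1\}$, and therefore on $W^*\times\A^1$. Glue $\cP$ to the
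trivial torsor on $D\times\Gm\times\A^1$. The result is a torsor on
$D\times\A^1\times\A^1$ which pulls back to $\cP$ and is trivial where
the middle coordinate is nonzero. It is trivial by Step~2, applied to
the middle coordinate. Hence $\cP$ is trivial.

By Steps~1 and~3, every $\Gbar$-torsor on any $Y\times\A^1$ is
extended. So $H^1(Y,\Gbar)\to H^1(Y\times\A^1,\Gbar)$ is surjective,
and the zero section shows that it is injective.
\end{proof}

\section{Rigid quotients and a Nakayama lemma}\label{sec:nakayama}

\begin{definition}
Let $\lambda\in\C^\times$. A sheaf of groups $Q$ is
\emph{$\lambda$-rigid} if $\ev_\lambda:Q_{-1}\to Q$ is trivial.
Equivalently, $c(\lambda)=c(1)$ for all $Y$ and all
$c\in Q(Y\times\Gm)$.
\end{definition}

Every strongly invariant group has a rigid quotient which is large
enough for our purpose. No finiteness hypothesis is needed, because
the relevant operator has square zero.

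\begin{proposition}\label{prop:nakayama}
Let $G$ be strongly invariant and let $\lambda\in\C^\times$. There is
a quotient $\kappa:G\to\Gbar$ such that
\begin{enumerate}
\item $\Gbar$ is strongly invariant and $\lambda$-rigid;
\item every endomorphism $\rho$ of $G$ with $\kappa\rho=\kappa$ is
injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\mu$ with $\mu^2=\lambda$. Let $Z$ be the center of $G_{-1}$,
and let $A\subset G$ be the image sheaf of $\ev_\mu:Z\to G$.
Conjugation by a section of $G$ is an automorphism of $G_{-1}$, so it
preserves $Z$. It also commutes with $\ev_\mu$. Hence $A$ is normal.
The sheaf $Z$ and the kernel of $Z\to G$ are abelian and strongly
invariant by Lemma~\ref{lem:formal}(i), so they are strictly
invariant. By the five lemma, so is their quotient $A$.
Proposition~\ref{prop:quotient} now shows that $\Gbar=G/A$ is strongly
invariant. By Lemma~\ref{lem:formal}(ii), both maps
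\[
 G_{-1}\longrightarrow\Gbar_{-1},\qquad Z_{-1}\longrightarrow A_{-1}
\]
are epimorphisms.

To prove rigidity, it suffices to show that $c(\lambda)$ lies in $A$
for every section $c$ of $G_{-1}$. Let $d$ be another section, over
any scheme over the base of $c$. The commutator
\[
 \theta(w_1,w_2)=c(w_1)\,d(w_2)\,c(w_1)^{-1}d(w_2)^{-1}
\]
is trivial when either variable is $1$. By Lemma~\ref{lem:symbols},
$\theta(w^2,w)=1$. Thus $w\mapsto c(w^2)$ commutes with every $d$ and
is a section of $Z$. Its value at $\mu$ is $c(\lambda)$, which proves
(i).

For (ii), we first observe that $\ev_\mu$ is trivial on $A_{-1}$. A
section of $A_{-1}$ lifts locally to $Z_{-1}\subset(G_{-1})_{-1}$. It
thus has the form $w\mapsto\theta(\mu,w)$, with $\theta$ as in
Lemma~\ref{lem:symbols}, and its value at $\mu$ is
$\theta(\mu,\mu)=1$.

Now let $n$ be a section of $\ker\rho$. Then
$\kappa(n)=\kappa\rho(n)=1$, so locally $n=c(\mu)$ for a section $c$
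of $G_{-1}$. The section $c\,\rho(c)^{-1}$ of $G_{-1}$ is killed by
$\kappa$, so it belongs to $A_{-1}$. Evaluating it at $\mu$ gives
$1=n\,\rho(n)^{-1}=n$.
\end{proof}

\section{Invariance under crossing changes}\label{sec:proof}

Rigidity was defined as a property of sections. We first extend it to
torsors, and then apply it to the regluing of
Proposition~\ref{prop:regluing}.

\begin{lemma}\label{lem:rigid-torsors}
Let $Q$ be strongly invariant and $\lambda$-rigid, and let
$m:Y\times\Gm\to Y$ be an action on a smooth scheme. For $Q$-torsors
$\cP$ on $Y$ there is an isomorphism $\cP\cong m_\lambda^*\cP$,
natural in $\cP$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:morel}(iii), there is a Nisnevich cover $(Y_i)$ of
$Y$ such that $m^*\cP$ has a section $s$ over each $Y_i\times\Gm$.
Over $Y_i$, take the isomorphism $\cP\to m_\lambda^*\cP$ that sends
$s(1)$ to $s(\lambda)$. Any other section is $sc$ with
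$c\in Q(Y_i\times\Gm)$, and it gives the same isomorphism because
$c(1)=c(\lambda)$. The local isomorphisms therefore agree on overlaps
and commute with isomorphisms of torsors.
\end{proof}

\begin{proposition}\label{prop:crossing}
Let $\tilde h$ be obtained from $h$ by a crossing change. If
$C_{\tilde h}$ is $\pi_1$-standard, then so is $C_h$.
\end{proposition}

\begin{proof}
We use the notation of Proposition~\ref{prop:regluing}. The polynomial
$p$ is nonconstant, since the projected curve has a node. By
Lemma~\ref{lem:meridian}(i), $C_h$ has a meridian $\sigma$ with image
in $U\times\A^1$. Then $\tilde\sigma=\Phi_U\sigma$ is a meridian of
$C_{\tilde h}$. Fix a rational point of $S$, use its images as
basepoints, and put $G=\piA(X)$ and $\tilde G=\piA(\tilde X)$.

Let $Q$ be strongly invariant and $\lambda$-rigid. A $Q$-torsor on $X$
consists of torsors $\cP_U$ on $X_U$ and $\cP_V$ on $X_V$, with an
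isomorphism $\cP_U\cong\cP_V$ over $X_{U\cap V}$. Pulling back by
$\Phi_U$ and $\Phi_V$, we see that a $Q$-torsor on $\tilde X$ consists
of two such torsors with an isomorphism $m_\lambda^*\cP_U\cong\cP_V$
over $X_{U\cap V}$. By Lemma~\ref{lem:rigid-torsors}, the two
groupoids of torsors are equivalent, by an equivalence that leaves
$\cP_U$ unchanged. The meridian and the basepoint lie in $X_U$. So
Theorem~\ref{thm:morel}(i) gives a bijection
$\Hom(G,Q)\cong\Hom(\tilde G,Q)$ under which composition with
$\sigma_*$ corresponds to composition with $\tilde\sigma_*$. Since
$\tilde\sigma_*$ is an isomorphism by hypothesis, we conclude:
\begin{equation}\label{eq:determined}
 \text{a homomorphism $G\to Q$ is determined by its composite with
 $\sigma_*$.}
\end{equation}

Let $\phi$ be a normal map of $C_h$. By Lemma~\ref{lem:meridian}(ii)
we can form the endomorphism
\[
 \rho=\sigma_*\,(\phi_*\sigma_*)^{-1}\,\phi_*:G\longrightarrow G,
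\]
which satisfies $\rho\sigma_*=\sigma_*$. Take the quotient
$\kappa:G\to\Gbar$ of Proposition~\ref{prop:nakayama}. Applying
\eqref{eq:determined} with $Q=\Gbar$ gives $\kappa\rho=\kappa$. Hence
$\rho$ is injective, and so is $\phi_*$. As $\phi_*\sigma_*$ is an
isomorphism, $\phi_*$ is also a split epimorphism. It is therefore an
isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
By Lemma~\ref{lem:projection}, we may assume that $C=C_h$ for a height
$h$. By Lemma~\ref{lem:unknotting}, finitely many crossing changes
lead from $C_h$ to a rectifiable line, which is $\pi_1$-standard.
Applying Proposition~\ref{prop:crossing} to each of them, starting
with the last, shows that $C$ is $\pi_1$-standard. Thus $(f,g)_*$ is
an isomorphism for every pair of generators $f,g$ and every rational
basepoint.
\end{proof}

By Theorem~\ref{thm:morel}(i), it follows that pullback along $(f,g)$
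is a bijection on classes of pointed $Q$-torsors for every strongly
invariant $Q$. This is the equivalent form of the theorem given in
\cite{FD26}.

\end{document}
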